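# Uniqueness of the Gap in the Density of States of Superconductor–Ferromagnet Hybrid Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the density of states (DOS) of a finite diffusive superconductor–ferromagnet structure with a real pair potential has at most one hard gap, centered at the Fermi level. The shape, the magnetic texture and the spin-orbit interaction are arbitrary. If spin is conserved, each spin direction has at most one gap, which may lie at finite energy. The spatial variation of the DOS then obeys a bound independent of energy and exchange field. In planar multilayers, apart from a resonant case, this gap has square-root edges and closes through a cubic-root cusp.

PACS numbers: 74.45.+c, 74.78.Fk, 74.50.+r

A metal in contact with a superconductor loses part of its low-energy states. The depletion is visible in tunneling [1], and in a diffusive layer of finite thickness it becomes a true gap [2]. Fazio and Lucheroni [3] studied the effect of an exchange field by solving the Usadel equation numerically for a ferromagnet–superconductor (FS) bilayer. They found spin-dependent anomalies of the DOS reaching far from the interface, and a gap whose position and width depend on spin and field.

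This gap has since been followed in several structures. Huertas-Hernando and Nazarov [4] mapped its domain for a wire ending on a ferromagnetic insulator, and Ioselevich and Chuklanov [5] did so for thin bilayer weak links. In suitable limits both obtained pair breaking of the Abrikosov–Gor'kov type [6]. A rotating magnetization [7] or spin-orbit coupling [8] can instead protect the gap.

These calculations concern particular geometries and do not decide how many gaps can occur in general. A cavity with ballistic contacts has a second, "smile" gap, which is not found for tunnel contacts [9]. A thin diffusive layer on a rigid superconductor has an additional zero of the DOS, which the inverse proximity effect lifts [10]. The related Dyson equations of random matrix theory can have many gaps [11]. In this Letter we determine the number of gaps for fully diffusive structures of any shape, without a small parameter. To our knowledge this has not been done before.

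We consider a bounded connected sample in $d\le3$ dimensions, with a smooth insulating surface and transparent internal interfaces. The retarded Green's function obeys

$$\nabla(\hat g\nabla\hat g)+w\,[\,i(E-h)\hat\tau_z-\Delta\hat\tau_x,\hat g\,]=0,\qquad \hat g^2=1,\tag{1}$$

where $h=\mathbf h(\mathbf r)\cdot\boldsymbol\sigma$ and $w=1/D$, with $D$ the diffusion constant. The functions $\mathbf h$, $\Delta$ and $w\ge{\rm const}>0$ are real and bounded, and may jump. Every real self-consistent $\Delta$ is therefore covered. So are planar stacks of different materials: with normal DOS $N_0(x)$, the coordinate $\int dx/N_0D$ gives Eq. (1) with $w=N_0^2D$.

Spin-orbit coupling enters through $\nabla_j=\partial_j-i[A_j,\cdot\,]$, with smooth traceless Hermitian spin matrices $A_j$ [8]. Spin-orbit scattering amounts to three further components with $\partial_j=0$ and bounded $A_j\propto\sigma_j$. Sums over these indices are implied.

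Write $\hat g=G\hat\tau_z+F\hat\tau_x$ and $X=F+iG$, so that $X^{-1}=F-iG$. Then Eq. (1) becomes

$$\mathcal F_E(X)\equiv\nabla^2X-\nabla X\,X^{-1}\nabla X-XaX+b=0,\tag{2}$$

$$a=w(\Delta-E+h),\qquad b=w(\Delta+E-h),$$

with vanishing normal component of $\nabla X$ at the surface. In general $X$ is an $n\times n$ matrix with $n=2$. If $\mathbf h$ is collinear and $A_j=0$, each spin obeys Eq. (2) with $n=1$ and its own scalar $h$.

For $\eta={\rm Im}\,E>0$, a solution is *physical* if ${\rm Im}\,X=(X-X^\dagger)/2i>0$. The local DOS is

$$N(\mathbf r,E)=\tfrac12N_0\,{\rm Im\,Tr}\,(X-X^{-1}).\tag{3}$$

A *gap* is a maximal open interval on which the measure $N(\mathbf r,E+i0)\,dE$ vanishes at every $\mathbf r$. Our results are the following.

i) *There is exactly one physical solution, and it has at most one gap, both for $n=2$ and for $n=1$.* For $n=2$ the gap is symmetric about $E=0$. There is no gap if $\int w\Delta=0$.

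ii) *For $n=1$, every $\eta>0$ and every exchange field,*

$$\int|\nabla\ln (N/N_0)|^2\le4\int w|\Delta| .\tag{4}$$

iii) Let $n=d=1$ and $\int w\Delta\ne0$. Exclude the resonant case, in which $h+\Delta$ or $h-\Delta$ is constant throughout the sample. *Then $N/N_0$ is continuous, and its zeros in $E$ are the same at all $x$. They form a closed interval, a single point, or the empty set.* Elsewhere $N$ is analytic in $E$. It vanishes with exponent $1/2$ at the ends of an interval and with exponent $1/3$ at a single point.

We begin with two properties of the equation. Solutions are taken in the Sobolev space $W^{2,6}\subset C^{1,1/2}$ and satisfy the boundary condition. The letters $c,C$ denote positive constants.

(a) *Suppose that $Y\ge0$ belongs to this space, obeys the boundary condition, and satisfies*

$$\nabla^2Y-K^\dagger\nabla Y-\nabla Y\,K+K^\dagger YK+BY+YB^\dagger\le-c\tag{5}$$

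*with bounded matrices $K_j,B$. Then $Y>0$ everywhere.*

Put $W=(Y+s)^{-1}$ with $s>0$, multiply by $W^2$, take the trace and integrate by parts. The first four terms give, in Hilbert–Schmidt norm, the integral of

$$\|W^{1/2}\nabla Y\,W\|^2+\|W^{1/2}\nabla Y\,W-W^{-1/2}KW\|^2-s\|KW\|^2 .$$

Since $sW\le1$ and $YW\le1$, we get $c\int{\rm Tr}\,W^2\le C\int{\rm Tr}\,W$. Hence $\int{\rm Tr}\,W^2$ stays bounded as $s\to0$. Suppose $Y(\mathbf r_0)e=0$ for a unit vector $e$. The nonnegative function $e^\dagger Ye$ has zero gradient at $\mathbf r_0$, by the boundary condition if $\mathbf r_0$ lies on the surface. It is thus $O(|\mathbf r-\mathbf r_0|^{3/2})$, and $\int{\rm Tr}\,W^2$ diverges for $d\le3$. This proves (a).

(b) *If solutions converge uniformly to an invertible limit, and their energies converge, then they converge in $W^{2,6}$ to a solution.*

The elliptic estimate gives $\|X\|_{2,6}\le C(1+\|\partial X\|_{12}^2)$. Apply the inequality $\|\partial Z\|_{12}^2\le C\|Z\|_\infty\|Z\|_{2,6}$ [12] to $Z=X-X_0$, with $X_0$ smooth and uniformly close to the limit. The quadratic term is absorbed, so the sequence is bounded in $W^{2,6}$ and converges in $C^1$. Equation (2) then gives the claim.

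We can now construct the physical solution. Set $J=\nabla X\,X^{-1}$ and $K=X^{-1}\nabla X$. The linearization of Eq. (2) is

$$\mathcal LZ=\nabla^2Z-J\nabla Z-\nabla Z\,K+JZK-XaZ-ZaX .\tag{6}$$

The imaginary part of Eq. (2) has the form (5), with $Y={\rm Im}\,X$, $B=-X^\dagger a^\dagger$ and right-hand side $X^\dagger({\rm Im}\,a)X-{\rm Im}\,b$. By (a), a continuous family of invertible solutions cannot lose the property ${\rm Im}\,X>0$. This remains true if $E$ is a constant matrix in an auxiliary space, with positive imaginary part.

Following a device of noncommutative function theory [13], consider

$$\begin{pmatrix}X_1&t(X_1-X_2)\\0&X_2\end{pmatrix},\qquad\begin{pmatrix}X&tZ\\0&X\end{pmatrix}.$$

If $X_1,X_2$ are physical at the same energy, the first matrix is a constant similarity transform of $X_1\oplus X_2$ and solves Eq. (2). Its imaginary part must be positive for all $t$, so $X_1=X_2$.

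If $\mathcal LZ=-\kappa w(1+X^2)$, the second matrix is a solution at the energy $\left(\begin{smallmatrix}E&t\kappa\\0&E\end{smallmatrix}\right)$. Its imaginary part is positive for $|t\kappa|<2\eta$, which gives, in operator norm,

$$\|Y^{-1/2}ZY^{-1/2}\|\le|\kappa|/\eta .\tag{7}$$

For $\kappa=0$ this shows that $\mathcal L$, which has Fredholm index zero, is invertible. A physical solution thus continues analytically to nearby energies. For $\kappa=1$, Eq. (7) bounds $Y$, $Y^{-1}$ and $\partial_EX$ along any segment in the upper half plane. By (b), the continuation reaches the end of the segment.

It remains to find one solution. For $E=i\eta$ and $X=i+Z$, Eq. (2) reads

$$(2w\eta-\nabla^2)Z=f,\qquad f=iw\eta Z^2-\nabla Z\,X^{-1}\nabla Z-Xa_0X+b_0,$$

where $a_0,b_0$ are the Hermitian parts of $a,b$. The maximum principle gives $\|Z\|_\infty\le C\|f\|_\infty/\eta$. Hence $\|Z\|_{2,6}\le C\|f\|_\infty$, and by interpolation $\|\nabla Z\|_\infty=o(1)\|f\|_\infty$ as $\eta\to\infty$. For large $\eta$ the equation for $f$ is therefore a contraction on a fixed ball of $L^\infty$. This proves existence.

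We next characterize the gaps. Call an invertible Hermitian solution at real $E$ *stable* if some $Y>0$ obeying the boundary condition satisfies $\mathcal LY\le-c$.

(c) *An energy lies in a gap if and only if it admits a stable solution.*

At each point, $X$ and $-X^{-1}$ are analytic in $E$ with positive imaginary part. Such functions have the representation [14]

$$C_0+C_1E+\int\frac{1+tE}{t-E}\,d\mu(t),\qquad C_0=C_0^\dagger,\quad C_1\ge0,\quad\mu\ge0 .$$

These data are bounded uniformly in $\mathbf r$ by the values at $E=i$. In a gap both measures vanish, so both functions continue through it, uniformly in $\mathbf r$. By (b) the continuation is a Hermitian solution, analytic in $E$. The representation gives $Y=\partial_EX>0$, and differentiating Eq. (2) gives

$$\mathcal LY=-w(1+X^2).\tag{8}$$

Conversely, let $X$ be stable. Then $\mathcal L$ has no eigenvalue $\lambda\ge0$. Otherwise a Hermitian eigenfunction $Z$ could be scaled so that $Y-Z\ge0$ is singular somewhere, while $(\mathcal L-\lambda)(Y-Z)\le-c$, contradicting (a). So $X$ continues analytically in $E$ and stays Hermitian for real $E$. Applying (a) along the segment from $Y$ to $\partial_EX$ shows that $\partial_EX>0$. The continuation is thus physical for small $\eta>0$, and (c) follows.

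Two integral expressions will be used for Hermitian $X$. Equation (2) is equivalent to $\nabla J=Xa-bX^{-1}$, so for every matrix field $R$

$$\mathcal E[R]\equiv\int{\rm Tr}\,[\nabla R\,J+R(Xa-bX^{-1})]=0 .\tag{9}$$

Let $TX$ and $T'X$ be Hermitian. Then

$$\mathcal L(TX)X^{-1}=\nabla^2T+[\nabla T,J]-XaT-TbX^{-1},$$

and $\nabla T'+[T',J]=X\nabla T'^\dagger X^{-1}$. Integration by parts yields the real symmetric form

$$\begin{aligned}Q(T',T)&\equiv-\int{\rm Tr}\,[T'\mathcal L(TX)X^{-1}]\\&=\int{\rm Tr}\,[X^{-1}\nabla T\,X\nabla T'^\dagger+TT'Xa+T'TbX^{-1}].\end{aligned}\tag{10}$$

The last line defines $Q$ for all Lipschitz fields, and we write $Q[T]=Q(T,T)$. For $X>0$, the operator $\mathcal L$ is self-adjoint in the scalar product $\int{\rm Tr}(Z'X^{-1}ZX^{-1})$. Stability then implies $Q[T]>0$ for $T\ne0$.

Combining an equation with its stability inequality is a familiar method for scalar semilinear problems [15]. Here we choose the test fields so that the exchange field cancels.

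(d) *A stable solution is a definite matrix, and its sign is that of $\int w\Delta$.*

Suppose first that $X>0$, with eigenvalues $x_j$. In its eigenbasis,

$$\begin{aligned}&Q[X^{1/2}]+Q[X^{-1/2}]-\mathcal E[X-X^{-1}]\\&\quad=4n\int w\Delta-\int\sum_{jk}\Big(1+\frac1{x_jx_k}\Big)\frac{|(\nabla X)_{jk}|^2}{x_j}\Big[1-\frac{x_k}{(\sqrt{x_j}+\sqrt{x_k})^2}\Big].\end{aligned}\tag{11}$$

Hence $\int w\Delta>0$. The map $X\to-X^{-1}$ preserves physical solutions and reverses $\Delta$, so $X<0$ requires $\int w\Delta<0$.

The signature of $X$ is constant in space. It remains to exclude one positive and one negative eigenvalue for $n=2$. In that case write

$$X=P\sigma_zP^\dagger,\qquad \partial_EX=P\,{\rm diag}(\phi_1,\phi_2)P^\dagger,\qquad\phi_k>0 .$$

The columns $p_k$ of $P$ are eigenvectors of $\partial_EX\,X^{-1}$ with the distinct eigenvalues $\phi_1,-\phi_2$. They are locally $C^1$ and unique up to phases, which drop out below. Let $q_k$ be the columns of $(P^\dagger)^{-1}$, and define

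$$\Omega=P^{-1}(\partial-iA)P,\quad\omega_k={\rm Re}\,\Omega_{kk},\quad\alpha=|\Omega_{12}|^2,\quad\beta=|\Omega_{21}|^2 .$$

For $T_f=P\,{\rm diag}(f_1,-f_2)P^{-1}$, Eq. (10) becomes

$$Q(T_g,T_f)=\int\Big[\sum_k(\partial f_k\partial g_k+V_kf_kg_k)-(\alpha+\beta)(f_1+f_2)(g_1+g_2)\Big],$$

where $V_k=\pm(p_k^\dagger ap_k+q_k^\dagger bq_k)$, with the upper sign for $k=1$. For positive $f_k$ take $g_k=f_k^2/\phi_k$. Then $\partial g_k\partial\phi_k\le|\partial f_k|^2$ and $(g_1+g_2)(\phi_1+\phi_2)\ge(f_1+f_2)^2$. With Eq. (8) this gives

$$Q[T_f]\ge Q(T_g,T_\phi)>0 .\tag{12}$$

Now set $x_k=|p_k|^2$, $y_k=|q_k|^2$, $\rho_k=x_k-y_k$ and $R=P\,{\rm diag}(\rho_1,\rho_2)P^{-1}$. By Eqs. (9) and (12),

$$S\equiv Q[T_{\sqrt x}]+Q[T_{\sqrt y}]-\mathcal E[R]>0 .$$

The part of the integrand containing $a,b$ is $2\sum_k\pm(y_k\,p_k^\dagger ap_k+x_k\,q_k^\dagger bq_k)$. In two dimensions $x_1y_1=x_2y_2$, $q_1\perp p_2$ and $q_2\perp p_1$. If $\Pi_k$ is the orthogonal projector on $p_k$, this part therefore equals

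$$2x_1y_1\,{\rm Tr}\,[(a+b)(\Pi_1-\Pi_2)].$$

It vanishes because $a+b=2w\Delta$ is a scalar.

Since $P^{-1}JP=\Omega+\sigma_z\Omega^\dagger\sigma_z$, the remaining integrand is

$$\begin{aligned}&\sum_k\Big[\frac{(\partial x_k)^2}{4x_k}-2\omega_k\partial x_k+\frac{(\partial y_k)^2}{4y_k}+2\omega_k\partial y_k\Big]\\&-(\alpha+\beta)\big[(\sqrt{x_1}+\sqrt{x_2})^2+(\sqrt{y_1}+\sqrt{y_2})^2\big]-(\rho_1-\rho_2)(\alpha-\beta).\end{aligned}\tag{13}$$

The second line is at most $-2\Lambda$, where $\Lambda=\alpha(x_1+y_2)+\beta(x_2+y_1)$.

For the first line, note that $\Gamma=P^\dagger P$ obeys $\partial\Gamma=\Gamma\Omega+\Omega^\dagger\Gamma$. Thus $\partial x_1=2x_1\omega_1+2z$, with $z={\rm Re}(\Gamma_{12}\Omega_{21})$ and $z^2\le x_1x_2\beta$. It follows that

$$\frac{(\partial x_1)^2}{4x_1}-2\omega_1\partial x_1=\frac{2z\,\partial x_1-\frac34(\partial x_1)^2}{x_1}\le\frac43x_2\beta .$$

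The same step bounds the $x_2$ term by $\frac43x_1\alpha$. Using $\partial\Gamma^{-1}=-\Omega\Gamma^{-1}-\Gamma^{-1}\Omega^\dagger$, it bounds the $y_1$ and $y_2$ terms by $\frac43y_2\alpha$ and $\frac43y_1\beta$. Altogether $S\le-\frac23\int\Lambda\le0$. This contradiction proves (d).

We may therefore assume $\int w\Delta>0$ and $X>0$ in every gap. The central step is to compare solutions that might belong to different gaps.

(e) *Let $X_1,X_2>0$ be solutions at $E_1<E_2$ whose forms $Q_1,Q_2$ are nonnegative. Then $X_1\le X_2$.*

Define $\delta=\ln(X_1X_2^{-1})$, which has real eigenvalues, and take

$$T=s(\delta)=\sinh(\delta_+/2),\qquad R=\rho(\delta)=\tfrac12\sinh\delta_+ ,$$

where $\delta_+=\max(\delta,0)$. Both $TX_1$ and $TX_2$ are Hermitian.

At a given point, a constant congruence $X\to P^{-1}X(P^\dagger)^{-1}$ makes $X_{1,2}=e^{\pm\delta/2}$ diagonal. The integrands of Eqs. (9) and (10) are unchanged if also $a\to P^\dagger aP$ and $b\to P^{-1}b(P^\dagger)^{-1}$. Put $\Xi=K_1-K_2$ and $\lambda_{jk}=(\delta_j-\delta_k)/2$. From $\nabla e^\delta=X_1\Xi X_2^{-1}$ and the divided-difference rule for matrix functions,

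$$[\nabla f(\delta)]_{jk}=\frac{f_j-f_k}{2\sinh\lambda_{jk}}\,\Xi_{jk},\qquad f_j=f(\delta_j).$$

Quotients with $\delta_j=\delta_k$ are understood as limits. Inserting this formula, and using $J_1-J_2=\Xi^\dagger$ and $\rho=s\cosh(\delta/2)$, we obtain

$$\begin{aligned}&Q_1[T]+Q_2[T]-\mathcal E_1[R]+\mathcal E_2[R]\\&\quad=\int\sum_{jk}\frac{\cosh\lambda_{jk}\,|\Xi_{jk}|^2}{2\sinh^2\lambda_{jk}}\big[(s_j-s_k)^2-(\rho_j-\rho_k)\tanh\lambda_{jk}\big]\\&\qquad-\int\sum_ks_k\,(a_1-a_2+b_2-b_1)_{kk}.\end{aligned}\tag{14}$$

The corner at $\delta=0$ is handled by smooth approximants vanishing for $\delta\le0$, followed by dominated convergence. Pairs with $\delta_j,\delta_k\le0$ then contribute nothing.

For $\delta_j\ge\delta_k\ge0$, put $\lambda=\lambda_{jk}$ and $m=(\delta_j+\delta_k)/2\ge\lambda$. The square bracket equals

$$(\cosh\lambda-1)\Big(1-\frac{\cosh m}{\cosh\lambda}\Big)\le0 .$$

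Lowering $\delta_k$ below zero leaves $s_k,\rho_k$ unchanged and increases $\lambda$, so the bracket stays nonpositive. The matrices $a_1-a_2$ and $b_2-b_1$ are positive definite, while the left side of Eq. (14) is nonnegative. Hence all $s_k$ vanish, which proves (e).

(f) *If $0<X_1<X<X_2$ are solutions at $E_1<E<E_2$, then $X$ is stable.*

With $Z=X_k-X$ and $M=\nabla Z-JZ$, expansion of Eq. (2) gives the exact identity

$$\mathcal LZ-MX_k^{-1}M^\dagger-ZaZ=\mathcal F_E(X_k)=w(E-E_k)(1+X_k^2).\tag{15}$$

Define

$$\begin{aligned}\mathcal G(U,U')={}&-\nabla^2U-UXa-aXU+\nabla U\,U^{-1}\nabla U\\&+(\nabla U+UJ)\,U'^{-1}(\nabla U+UJ)^\dagger .\end{aligned}$$

Direct differentiation shows that $U\mathcal L(U^{-1})U=\mathcal G(U,U)$. Put $U_1=(X-X_1)^{-1}$ and $U_2=(X_2-X)^{-1}$, and note that $U_1>X^{-1}$. Multiply Eq. (15) on both sides by $Z^{-1}$ and use $Z-ZX_k^{-1}Z=(Z^{-1}+X^{-1})^{-1}$. The result is

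$$\begin{aligned}\mathcal G(U_1,U_1-X^{-1})+a&=w(E_1-E)\,U_1(1+X_1^2)U_1,\\ \mathcal G(U_2,U_2+X^{-1})-a&=w(E-E_2)\,U_2(1+X_2^2)U_2 .\end{aligned}$$

Both right-hand sides are negative definite. The expression $MU^{-1}M^\dagger$ is jointly convex and homogeneous of degree one for $U>0$, so $\mathcal G$ is subadditive on positive arguments. Adding the two equations gives $\mathcal G(U,U)\le-c$ for $U=U_1+U_2$. Thus $Y=U^{-1}$ establishes stability.

We can now finish the proof of i). Suppose that a gap ends at $E_*$ and a second gap lies above it. Choose $E_1$ in the first and $E_2$ in the second. As $E\uparrow E_*$, the solution increases, and by (e) it stays below every solution in the second gap.

The trace of $\nabla J=Xa-bX^{-1}$ bounds the Laplacian of $\ln\det X$, which obeys the Neumann condition. So $\ln\det X$ is equicontinuous and converges uniformly. For $E<E'$ near $E_*$, the eigenvalues of $X(E)^{-1}X(E')$ are at least one, and their product tends uniformly to one. Hence $X$ converges uniformly too.

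By (b) the limit is a solution at $E_*$. It lies strictly between $X(E_1)$ and $X(E_2)$, since $\partial_EX>0$ in both gaps. By (f) and (c), $E_*$ is inside a gap, a contradiction. There is therefore at most one gap. For $n=2$, uniqueness gives $X(-E^*)=[\sigma_yX(E)^*\sigma_y]^{-1}$, where the star is complex conjugation. The DOS is thus even in $E$, and the single gap is symmetric.

We turn to the spatial dependence for conserved spin. With $X=e^\psi$, $\psi=u+iv$ and $0<v<\pi$, we have $N=N_0\cosh u\sin v$ and $\nabla^2\psi=ae^\psi-be^{-\psi}$. In components,

$$\begin{aligned}\nabla^2u&=(a_0e^u-b_0e^{-u})\cos v+2w\eta\sinh u\sin v,\\ \nabla^2v&=(a_0e^u+b_0e^{-u})\sin v-2w\eta\cosh u\cos v .\end{aligned}\tag{16}$$

In the combination $\cosh u\cot v\,\nabla^2v-\sinh u\,\nabla^2u$, both $h$ and ${\rm Re}\,E$ cancel, and the terms in $\eta$ are nonpositive. Integrating it, with $\mathbf p=\nabla u$ and $\mathbf q=\nabla v/\sin v$, gives

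$$\int\Phi\cosh u\le2\int w\Delta\cos v,\qquad\Phi=p^2+q^2-\tanh u\cos v\;\mathbf p\cdot\mathbf q .\tag{17}$$

Now $\nabla\ln(N/N_0)=\mathbf p\tanh u+\mathbf q\cos v$. With $z=\tanh^2u$, the Schwarz inequality for the form $\Phi$ gives

$$|\nabla\ln(N/N_0)|^2\le\frac{z+(1+z)\cos^2v}{1-\frac14z\cos^2v}\,\Phi\le\tfrac43(1+2z)\,\Phi\le2\Phi\cosh u .$$

The last step uses $(1+2z)\sqrt{1-z}\le\sqrt2$. This proves ii). For the bilayer of Ref. [3] it implies

$$\Big|\ln\frac{N(x,E)}{N(x',E)}\Big|\le2\Big[\frac{|x-x'|}{D}\int|\Delta|\Big]^{1/2}.\tag{18}$$

Every zero or divergence of the spin-resolved DOS is thus shared by the whole bilayer, however strong the exchange field.

To prove iii), let $E$ approach a real $E_0$ from above. Since $\Phi\ge(p^2+q^2)/2$, Eq. (17) bounds the spatial oscillations of $u$ and of $\ln\tan(v/2)$. If $u\to+\infty$ along a sequence, it also gives $\int|\psi'|^2\to0$. Dividing the equation by $e^{\psi(x_0)}$, at a fixed point $x_0$, and taking the weak limit then yields $a\equiv0$. Likewise $u\to-\infty$ requires $b\equiv0$. These are the excluded resonances.

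A subsequence therefore converges uniformly to a solution $\psi_0$. Either $0<v<\pi$ everywhere, or $v\equiv0$, since $v\equiv\pi$ contradicts Eq. (17). The linearized operator is

$$\mathcal H=-\partial_x^2+V,\qquad V=ae^{\psi_0}+be^{-\psi_0}.$$

Suppose $0<v<\pi$. By Eq. (16), $\sin v$ is a positive zero mode, and hence the ground state, of $-\partial_x^2+{\rm Re}\,V-v'^2$. If $\mathcal Hf=0$ with $f\neq0$, then ${\rm Re}\int f^*\mathcal Hf=0$ forces $f\propto\sin v$ and $v'=0$. This gives $V=0$, and so $a=b=0$, which is excluded. Thus $\mathcal H$ is invertible. The solution continues analytically, is physical by uniqueness, and has $N>0$ near $E_0$.

Suppose instead $v\equiv0$. Before the limit, Eq. (16) makes $v$ a positive supersolution of $-\partial_x^2+(a_0e^u+b_0e^{-u})\sin v/v$. Therefore $\mathcal H\ge0$. If $\mathcal H>0$, its ground state shows that $e^{\psi_0}$ is stable, and $E_0$ lies in the gap.

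Otherwise $\mathcal H$ has a normalized zero mode $\phi>0$. Use $t=\int\phi\,(\psi-\psi_0)$ as a parameter. Since $\int w\phi\cosh\psi_0>0$, the implicit function theorem gives an analytic curve of solutions, real for real $t$:

$$\psi=\psi_0+t\phi+O(t^2),\qquad E=E_0+\gamma t^m+O(t^{m+1}),\tag{19}$$

with $m\ge2$ and $\gamma\ne0$. Here ${\rm Im}\,\psi=[\phi+O(t)]\,{\rm Im}\,t$. The energy cannot be constant along the curve, because solutions with $0<v<\pi$ were just shown to be isolated.

For ${\rm Im}\,E>0$, every small root $t$ with ${\rm Im}\,t>0$ gives a physical solution. There are $\lceil m/2\rceil$ such roots for $\gamma>0$ and $\lfloor m/2\rfloor$ for $\gamma<0$. Uniqueness leaves only $m=2$, or $m=3$ with $\gamma<0$. Consequently

$$\frac{N(x,E)}{N_0}\simeq\phi(x)\cosh\psi_0(x)\times\begin{cases}[(E_0-E)/\gamma]_+^{1/2},&m=2,\\[2pt] \frac{\sqrt3}{2}\,|(E-E_0)/\gamma|^{1/3},&m=3.\end{cases}\tag{20}$$

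So the DOS is continuous in energy, and vanishes exactly where a real solution with $\mathcal H\ge0$ exists. Integrating the equation shows that this requires $|E|\le\max|h|+\max|\Delta|$.

Finally, let $E_1<E_2$ be two zeros. By (e), $\psi_1\le\psi_2$. At any intermediate energy these are an ordered subsolution and supersolution, so a solution exists between them [16]. The inequalities are strict by (a), applied to the differences. By (f) this energy lies in the gap. The zero set is therefore connected, and iii) follows.

This also determines how the gap disappears. Let $h$ and $\Delta\ge0$ vary continuously, starting from $h=0$ and keeping $\Delta\not\equiv0$. Initially $\psi=0$ is stable at $E=0$, and stability persists under small changes. Consider the first parameter value without a gap, and assume that it is not resonant. The compactness argument above still provides a real solution with $\mathcal H\ge0$ there. The zero set is then a single point, so the gap closes through the cubic-root cusp.

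The exponents in Eq. (20) are those of Abrikosov–Gor'kov theory [6] and of the Dyson equations of Ref. [11], where the imaginary part of the solution is also used to control stability. Here they hold for arbitrary thicknesses and profiles.

For the bilayer of Ref. [3], with thicknesses $L_S$ and $L_F$, we can locate the gap explicitly. Suppose that $E-h-|\Delta|\ge\epsilon>0$ in a layer of thickness $L$ next to an outer surface. A real solution obeys $\psi''\le-2(\epsilon/D)\cosh\psi$ there. If $\psi_s$ is its surface value, then $\psi'^2\ge4(\epsilon/D)(\sinh\psi_s-\sinh\psi)$, and

$$2L\sqrt{\frac\epsilon D}\le\int_{-\infty}^{\psi_s}\frac{d\psi}{\sqrt{\sinh\psi_s-\sinh\psi}}=2\sqrt{2kk'}\,\mathbf K(k)\le\sqrt2\,\pi .$$

Here $k^2=1-k'^2=(1+\tanh\psi_s)/2$, and we used the bound $\mathbf K(k)\le\pi/(2\sqrt{k'})$ on the complete elliptic integral. The opposite sign of $E-h$ is treated by $\psi\to-\psi$. Applying this to both layers, we find that every energy in the gap satisfies

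$$|E|\le\max|\Delta|+\frac{\pi^2D}{2L_S^2},\qquad|E-h|\le\frac{\pi^2D}{2L_F^2},\tag{21}$$

where $h=\pm\mu_BH$ is the exchange energy in F.

For $L_S=L_F=10\,\xi_S$, with $\xi_S^2=D/2\Delta_{BCS}$, the gap lies within $0.1\,\Delta_{BCS}$ of $h$. It is absent at all energies when $|h|>\max|\Delta|+0.2\,\Delta_{BCS}$. For a step-like $\Delta$ and $|h|<\Delta$, the constant $\psi={\rm artanh}(h/\Delta)$ is stable at $E=h$. The bound on the field is therefore asymptotically exact for thick layers with this profile.

In conclusion, no shape, magnetic texture or spin-orbit interaction can produce a second hard gap within Eq. (1). A structure with states at the Fermi level has no hard gap in its total DOS at any energy. The proof does not cover supercurrents, orbital fields, magnetic impurities, or tunnel and ballistic contacts. It concerns the quasiclassical DOS, without mesoscopic tails, and results ii) and iii) are established for conserved spin only. Spin-polarized tunneling into a weak ferromagnet could test the cusp, which by Eq. (20) appears at the same field and energy on both faces of a bilayer.

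**References**

[1] S. Guéron, H. Pothier, N. O. Birge, D. Esteve, and M. H. Devoret, Phys. Rev. Lett. **77**, 3025 (1996).

[2] A. A. Golubov and M. Yu. Kupriyanov, J. Low Temp. Phys. **70**, 83 (1988); W. Belzig, C. Bruder, and G. Schön, Phys. Rev. B **54**, 9443 (1996).

[3] R. Fazio and C. Lucheroni, Europhys. Lett. **45**, 707 (1999).

[4] D. Huertas-Hernando and Yu. V. Nazarov, cond-mat/0404622.

[5] P. A. Ioselevich and D. A. Chuklanov, arXiv:2105.02765.

[6] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[7] D. A. Ivanov and Ya. V. Fominov, Phys. Rev. B **73**, 214524 (2006).

[8] F. S. Bergeret and I. V. Tokatly, Phys. Rev. B **89**, 134517 (2014); S. H. Jacobsen, J. A. Ouassou, and J. Linder, Phys. Rev. B **92**, 024510 (2015).

[9] J. Reutlinger, L. Glazman, Yu. V. Nazarov, and W. Belzig, Phys. Rev. Lett. **112**, 067001 (2014); Phys. Rev. B **90**, 014521 (2014).

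[10] A. Levchenko, arXiv:0805.0542; A. A. Mazanik and Ya. V. Fominov, arXiv:2205.06171.

[11] O. Ajanki, L. Erdős, and T. Krüger, arXiv:1512.03703; J. Alt, L. Erdős, and T. Krüger, arXiv:1804.07752.

[12] L. Nirenberg, Ann. Scuola Norm. Sup. Pisa **13**, 115 (1959).

[13] D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, *Foundations of Free Noncommutative Function Theory* (AMS, Providence, 2014); S. T. Belinschi and V. Vinnikov, *Noncommutative hyperbolic metrics*, preprint (2017).

[14] F. Gesztesy and E. Tsekanovskii, Math. Nachr. **218**, 61 (2000).

[15] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. **58**, 207 (1975).

[16] C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (Elsevier, Amsterdam, 2006).
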